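\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{que}{Question}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}

\title[Continuum-wise hyperbolicity and unicoherence]{A short proof of the classification of cw$_F$-hyperbolic surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: Primary 37B45; Secondary 37E30.}
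\keywords{cw-hyperbolicity, pseudo-Anosov, spines, unicoherence.}

\begin{document}

\begin{abstract}
Arruda, Carvalho, Oprocha and Sarmiento proved that the cw$_F$-hyperbolic surface homeomorphisms are the pseudo-Anosov maps with only 1-pronged singularities, and that each is conjugate to a hyperbolic automorphism of the torus or to the quotient on the sphere of a hyperbolic affine toral map. We give a short proof of both results, starting from the definitions. Unicoherence of the disk produces a product structure in each quadrant at each point, singular or not. This replaces both the theory of bi-asymptotic sectors and the separate proof that spines are finite in number.
\end{abstract}

\maketitle

\section{Introduction}

Pseudo-Anosov maps entered the study of surfaces through Thurston's classification of isotopy classes \cite{T}. They are defined geometrically, by two transverse measured foliations, but they also have a purely dynamical description. Hiraide \cite{H2} and Lewowicz \cite{L} showed that the expansive surface homeomorphisms are the pseudo-Anosov maps whose singularities have at least three prongs. Here and below, a surface is closed and connected.

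A singularity with one prong, or \emph{spine}, is incompatible with expansiveness, because stable and unstable arcs near it meet twice. The basic example is the map of the sphere obtained from a hyperbolic toral automorphism by identifying $x$ with $-x$; see \cite{W}. It is continuum-wise expansive in the sense of Kato \cite{K1,K2}, and its local stable and unstable continua have finite intersections \cite{ArD} and a local product structure \cite{ACCV}. These three properties define cw$_F$-hyperbolicity. After the local study in \cite{ACS}, Arruda, Carvalho, Oprocha and Sarmiento \cite{ACOS} proved the following two theorems.

\begin{mainthm}\label{main1}
A surface homeomorphism is cw$_F$-hyperbolic exactly when it is pseudo-Anosov and every singularity is a spine. In that case it has finitely many spines and is cw$_2$-hyperbolic.
\end{mainthm}

\begin{mainthm}\label{main2}
Up to topological conjugacy, a cw$_F$-hyperbolic surface homeomorphism is a hyperbolic automorphism of $\T^2$, or the map induced on $\mathbb S^2=\T^2/\{\pm\id\}$ by $x\mapsto Ax+p$, with $A\in GL(2,\Z)$ hyperbolic and $2p\in\Z^2$. In particular, only the torus and the sphere carry such homeomorphisms.
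\end{mainthm}

The main difficulty is to build foliation charts. In \cite{ACOS}, the charts at spines come from the analysis in \cite{ACS} of bi-asymptotic sectors, which are disks bounded by one stable and one unstable arc. The charts at other points use that analysis too, together with a separate proof that spines cannot accumulate. This suggests a question.

\begin{que}
Can the charts be constructed with no prior information about where the spines are?
\end{que}

We show that they can. Split the boundary of a small disk into two arcs. Since the disk is unicoherent, the unstable continua that meet both arcs fill a connected set (Lemma~\ref{unicoherence}). This one observation cuts a rectangle out of each quadrant at a point, and then shows that the rectangle is a product. Four such rectangles form a regular chart and two form the chart of a spine. Finiteness of spines follows by compactness.

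The global part also becomes shorter. Both hypotheses in Theorem~\ref{main1} give a pair of foliations with uniformly contracted leaves, and we classify the maps that have such a pair. The remaining implications then need to be checked only on the affine models. This avoids the metric built from the measures in \cite{ACOS}, the case analysis by Euler characteristic, and the separate treatment of the projective plane. Apart from textbook topology, the only result used without proof is Hiraide's classical theorem on expansive maps with local product structure (Theorem~\ref{hiraide}), on which \cite{ACOS} also relies.

Several ingredients are borrowed. The statements of Section~\ref{sec:plaques} are known \cite{K1,K2,ArD,ACS}, and our count of separatrices follows \cite{ACS}; we include short proofs so that the whole argument can be read here. Building product boxes quadrant by quadrant belongs to the expansive theory \cite{H2,L}, and Artigue \cite{ArP} carries it out for certain cw-expansive maps without small bi-asymptotic sectors. The two closed sets in Lemma~\ref{unicoherence} appear in the proof of finiteness of spines in \cite{ACOS}, where they are used to contradict connectedness. Related tools are the capacitors and dendritic quotients of \cite{ArD}. Passing to the branched double cover and showing that its deck involution is affine are taken from \cite{ACOS}; the rigidity argument for the involution goes back to Adler and Palais \cite{AP}.

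\vspace{0.3cm}
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:plaques} gives the definitions and shows that small stable and unstable continua are arcs that cross each other. Section~\ref{sec:foliations} contains the construction of the charts, which is the new part of the proof. Section~\ref{sec:class} identifies the models and proves Theorems~\ref{main1} and~\ref{main2}.

\section{Stable/unstable plaques}\label{sec:plaques}

In this section we describe the stable and unstable continua through a single point. Let $f$ be a homeomorphism of a surface $S$ with metric $d$. Disks are closed, and a point counts as a continuum.

\begin{definition}[Local stable/unstable continua]
For $c>0$ put
$$W^s_c(x)=\{y\in S : d(f^n(x),f^n(y))\le c \text{ for all } n\ge0\},$$
and let $C^s_c(x)$ be the component of this set that contains $x$. The same definitions for $f^{-1}$ give $W^u_c(x)$ and $C^u_c(x)$.
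\end{definition}

\begin{definition}[cw$_F$-hyperbolicity]
The map $f$ is \emph{cw$_F$-hyperbolic} if:
\begin{enumerate}
\item for some $c>0$ and all $x$, the set $W^s_c(x)\cap W^u_c(x)$ is totally disconnected and the set $C^s_c(x)\cap C^u_c(x)$ is finite;
\item for every $\eps>0$ there is $\delta>0$ such that $d(x,y)<\delta$ implies $C^s_\eps(x)\cap C^u_\eps(y)\ne\emptyset$.
\end{enumerate}
It is \emph{cw$_2$-hyperbolic} if the finite sets in (1) can be taken to have at most two points.
\end{definition}

We use the following facts from topology \cite{Ku,Mo,N}.
\begin{itemize}
\item The subcontinua of a continuum form a compact connected space in the Hausdorff metric.
\item (Boundary bumping.) If a continuum $K$ meets a closed set $D$ and is not contained in it, each component of $K\cap D$ meets the boundary of $D$.
\item A \emph{dendrite}, that is, a locally connected continuum with no simple closed curve, is uniquely arcwise connected. If it contains no simple triod, it is an arc or a point.
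\item (Janiszewski.) If two plane continua have disconnected intersection, their union separates the plane.
\item (Schoenflies.) Finitely many plane arcs that issue from a point and are otherwise disjoint can be made straight by a homeomorphism of the plane.
\item (Unicoherence.) If a disk is the union of two continua, their intersection is connected.
\end{itemize}

For the rest of the section $f$ is cw$_F$-hyperbolic, with constant $c$. So is $f^{-1}$, and hence every statement has a twin in which stable and unstable are exchanged.

A continuum $K$ is \emph{stable} if $\diam f^n(K)\to0$ as $n\to+\infty$, and \emph{unstable} if it is stable for $f^{-1}$. Subcontinua and connected finite unions of stable continua are stable. Write $\|K\|=\sup_{n\ge0}\diam f^n(K)$.

\begin{lemma}\label{uniform}
The convergence $\diam f^n(K)\to0$ holds uniformly over the continua with $\|K\|\le c$. Moreover, there is $r_0>0$ such that every stable continuum of diameter at most $r_0$ has $\|K\|\le c$.
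\end{lemma}

\begin{proof}
If the first claim fails, some sequence $f^{n_k}(K_k)$, with $n_k\to\infty$ and $\|K_k\|\le c$, converges to a nontrivial continuum. All iterates of the limit have diameter at most $c$, which contradicts (1).

By the first claim and uniform continuity, there is $r_0$ such that $\|L\|\le c$ and $\diam L\le r_0$ imply $\|L\|\le c/2$. Let $K$ be stable with $\diam K\le r_0$. On the connected space of subcontinua of $K$, the function $\|\cdot\|$ is continuous, since it is a uniform limit of finite maxima. It vanishes on points and omits the value $c$. Hence $\|K\|<c$.
\end{proof}

Fix $r_0$ that works for both $f$ and $f^{-1}$. The lemma and the definition give three properties.
\begin{itemize}
\item[(F)] A stable and an unstable continuum of diameters at most $r_0$ have finite intersection.
\item[(L)] A Hausdorff limit of stable continua of diameter at most $r_0$ is stable.
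\item[(P)] For every $\eps>0$ there is $\delta>0$ such that, if $d(x,y)<\delta$, a stable continuum through $x$ meets an unstable continuum through $y$, both having diameter less than $\eps$.
\end{itemize}

\begin{definition}[Plaques]
Let $D$ be compact with $\diam D\le r_0$, and let $x\in D$. The \emph{stable plaque} $s_D(x)$ is the union of all stable continua in $D$ that contain $x$. The \emph{unstable plaque} $u_D(x)$ is defined likewise.
\end{definition}

The closure of $s_D(x)$ is a Hausdorff limit of finite unions of such continua, so by (L) the plaque is itself a stable continuum. The stable plaques partition $D$. By (L) again, the partition is \emph{closed}: if $x_n\to x$, $y_n\to y$ and $y_n\in s_D(x_n)$, then $y\in s_D(x)$.

\begin{lemma}\label{size}
There is $r\in(0,r_0)$ such that every point lies in a stable continuum and in an unstable continuum of diameter greater than $r$.
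\end{lemma}

\begin{proof}
Suppose that $x_n\to x$ and that all stable continua through $x_n$ have diameter at most $1/n$. Take $\delta$ from (P) for $\eps=r_0/2$, and let $y\in B(x,\delta)$. For large $n$, an unstable continuum through $y$ of diameter less than $r_0/2$ passes within $1/n$ of $x_n$. Taking limits, we see that $B(x,\delta)$ lies in a single unstable plaque of $\overline B(x,r_0/2)$.

By (F) and boundary bumping, no nontrivial stable continuum meets $B(x,\delta)$. So the argument can be repeated, with a constant sequence, at every point of $B(x,\delta)$, and by connectedness at every point of $S$. Then $S$ is a finite union of unstable continua and hence is unstable. This is absurd, since $f(S)=S$.
\end{proof}

Let $D$ be a disk of diameter less than $r$. By Lemma~\ref{size}, boundary bumping and (F),
\begin{equation}\label{reach}
\text{every plaque of $D$ meets $\partial D$ and has empty interior.}
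\end{equation}
We call a set \emph{small} if it lies in the interior of such a disk.

\begin{lemma}\label{dendrite}
Every small stable continuum $K$ is a dendrite.
\end{lemma}

\begin{proof}
Let $K\subset\interior D$, with $D$ as above, and view $\interior D$ as a plane. No stable continuum $J$ separates this plane. Indeed, the stable plaque of a point in a bounded complementary component reaches $\partial D$, so it meets $J$. The whole component would therefore lie in one plaque, contrary to \eqref{reach}. In particular, $K$ contains no simple closed curve.

Let $x\in K$. By (F), for all sufficiently small $\eps$ the ball $B(x,\eps)$ lies in $\interior D$ and meets $s_D(x)\cap u_D(x)$ only at $x$. If $y\in K$ is close to $x$, then (P) gives a stable continuum $J\ni y$ and an unstable continuum $J'\ni x$ that meet and lie in this ball. Their common point belongs to $s_D(x)\cap u_D(x)$, so it is $x$. As $J\cup K$ does not separate the plane, $J\cap K$ is connected by Janiszewski's theorem. Thus $x$ and $y$ lie in a subcontinuum of $K\cap B(x,\eps)$. Since $x$ and $\eps$ are arbitrary, $K$ is locally connected.
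\end{proof}

\begin{definition}[Separatrices]
A \emph{stable separatrix} at $x$ is the germ at $x$ of a stable arc with endpoint $x$. \emph{Unstable separatrices} are defined likewise.
\end{definition}

Every point has a separatrix of each kind, by Lemmas~\ref{size} and~\ref{dendrite}. By Lemma~\ref{dendrite} and (F), finitely many distinct separatrices at $x$ can be represented by arcs that meet only at $x$. Choose coordinates in which these arcs are straight. A sufficiently small round disk $D$ centered at $x$ is then \emph{adapted} to them, meaning that $D$ is small, the arcs meet $D$ in radii and continue beyond it, and $s_D(x)\cap u_D(x)=\{x\}$.

The main result of the section is the following.

\begin{theorem}\label{arcs}
Small stable and unstable continua are arcs or points. At each $x\in S$ there are $p(x)\in\{1,2\}$ stable separatrices and $p(x)$ unstable ones, and the two kinds alternate around $x$.
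\end{theorem}

\begin{proof}
Suppose that two or more stable radii cut an adapted disk $D$ into open sectors. We claim that each sector contains an unstable separatrix. By \eqref{reach}, the sector contains points $y\notin s_D(x)$ arbitrarily close to $x$. The plaque $s_D(y)$ avoids the radii, so it stays in the sector. By (P) it meets $u_D(x)$ at a point $z$. The arc from $x$ to $z$ in $u_D(x)$ meets the radii only at $x$, which proves the claim.

Now suppose that there are three stable separatrices at $x$. The claim gives an adapted disk $D$ with radii $\alpha_1,\beta_1,\alpha_2,\beta_2,\alpha_3,\beta_3$ in cyclic order, the $\alpha_i$ stable and the $\beta_i$ unstable. Take $y\in\beta_1$ and $z\in\alpha_3$, close to $x$ and different from it. Then $s_D(y)$ stays in the sector from $\alpha_1$ to $\alpha_2$, and $u_D(z)$ stays in the sector from $\beta_2$ to $\beta_3$. These sectors are disjoint, which contradicts (P).

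So every point has at most two separatrices of each kind, and the dendrites of Lemma~\ref{dendrite} contain no triods. By the claim and its twin, if there are two separatrices of one kind, then there are two of the other and they alternate.
\end{proof}

The \emph{spines} of $f$ are the points with $p(x)=1$.

\begin{corollary}\label{cross}
Let $R$ be a small disk and let $w$ be an interior point of a stable arc contained in $\partial R$. Then $w$ is not an interior point of any unstable arc contained in $R$.
\end{corollary}

\begin{proof}
The two unstable separatrices at $w$ lie on opposite sides of the stable arc, and one of these sides is outside $R$.
\end{proof}

\section{Singular stable/unstable foliations}\label{sec:foliations}

In this section we show that cw$_F$-hyperbolic maps and pseudo-Anosov maps with spines both preserve a pair of foliations with uniformly contracted leaves. We first fix the local models.

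\begin{definition}[Charts]
A \emph{chart} centered at $x$ is a continuous map $\varphi\colon[-1,1]^2\to S$, with $\varphi(0)=x$, that is either injective or identifies exactly the pairs $\{z,-z\}$. In the second case it is \emph{folded}. The image of the open square is open, by invariance of domain, and we call it the \emph{domain} of the chart. The images of the horizontal and vertical lines of the open square are its \emph{horizontals} and \emph{verticals}.
\end{definition}

\begin{definition}[Transverse foliations with spines]
A \emph{foliation pair} $(\F^s,\F^u)$ consists of two partitions of $S$ into path-connected leaves, with the following property. Each point is the center of a chart whose horizontals, respectively verticals, are the components of the intersections of its domain with the leaves of $\F^s$, respectively $\F^u$. The centers of folded charts are the \emph{spines} of the pair. An \emph{$\F^\sigma$-segment} is an arc or a point contained in a leaf of $\F^\sigma$.
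\end{definition}

These are the pairs of transverse $C^0$ singular foliations of \cite{H2,ACOS} in which every singularity has one prong. The domain of a chart contains no spine except possibly its center, so by compactness there are finitely many spines.

\begin{definition}[Hyperbolic pair]
A foliation pair is \emph{hyperbolic} for $f$ if $f$ preserves both foliations and there is $\rho>0$ such that
$$\diam f^n(I)\to0\quad\text{and}\quad\diam f^{-n}(J)\to0\qquad(n\to+\infty),$$
uniformly over $\F^s$-segments $I$ and $\F^u$-segments $J$ of diameter at most $\rho$.
\end{definition}

The section is devoted mainly to the next theorem.

\begin{theorem}\label{foliation}
A cw$_F$-hyperbolic surface homeomorphism $f$ has a hyperbolic pair whose spines are the spines of $f$.
\end{theorem}

In the three lemmas that follow, $f$ is cw$_F$-hyperbolic. A \emph{square} is a small disk whose boundary is divided into four consecutive arcs, called the bottom, right, top and left sides. A \emph{crosscut} of a disk is an arc in the disk that meets the boundary exactly at its endpoints.

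\begin{lemma}\label{unicoherence}
Let $Q$ be a square, and let $M$ be the union of the unstable plaques of $Q$ that meet both the bottom and the union of the other three sides. Then $M$ is a continuum.
\end{lemma}

\begin{proof}
Let $B_1$ be the union of the unstable plaques that meet the bottom, and $B_2$ the union of those that meet one of the other sides. Both sets are closed, because the partition is closed. Both are connected, because each consists of an arc and of continua that meet this arc. By \eqref{reach} they cover $Q$. By unicoherence, $M=B_1\cap B_2$ is connected.
\end{proof}

\begin{lemma}\label{crosscut}
If the left side $\beta$ of a square $Q$ is an unstable plaque of $Q$, then $Q$ has an unstable crosscut joining interior points of the bottom and the top.
\end{lemma}

\begin{proof}
The continuum $M$ contains $\beta$ and the lower right corner. So $M\setminus\beta$ has points arbitrarily close to $\beta$. The plaque of such a point misses $\beta$. If the point is close enough to $\beta$, its plaque also misses the right side, because the partition is closed. This plaque is therefore an arc that meets the bottom and the top, but neither of the other sides. Take a minimal subarc that meets both the bottom and the top.
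\end{proof}

A \emph{box} is a square $R$ whose bottom and top are stable plaques of $R$ and whose left and right sides are unstable plaques of $R$.

\begin{lemma}\label{box}
Let $R$ be a box with bottom $\alpha$ and left side $\beta$. For $z\in R$, the plaque $u_R(z)$ meets $\alpha$ in a single point $a(z)$, and $s_R(z)$ meets $\beta$ in a single point $b(z)$. The map $(a,b)\colon R\to\alpha\times\beta$ is a homeomorphism.
\end{lemma}

\begin{proof}
An unstable plaque other than the left and right sides avoids those sides. By Corollary~\ref{cross}, it can meet the bottom or the top only at its two endpoints. Hence each plaque contained in $M$ meets the bottom exactly once and the top exactly once.

Thus $a$ is defined on $M$, and it is continuous because its graph is closed. By Lemma~\ref{unicoherence}, $a(M)$ is connected. It contains both ends of $\alpha$, so $a(M)=\alpha$. This says that every unstable plaque that meets the bottom also meets the top. The converse holds by symmetry, so $M=R$ by \eqref{reach}.

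We have shown that, in any box, each unstable plaque meets the bottom and the top once each, and that $a$ is continuous on $R$. Likewise $b$ is continuous, and each stable plaque other than the bottom and the top is a crosscut from the left side to the right side.

It remains to show that $a$ maps each stable plaque $H$ bijectively onto $\alpha$. It is onto, since $a(H)$ is connected and contains both ends of $\alpha$. Injectivity is already known if $H$ is the bottom or the top. Otherwise $H$ cuts $R$ into two boxes. Suppose that an unstable plaque meets $H$ more than once. The intersection is finite by (F), and a subarc between two consecutive intersection points lies in one of the two boxes. An unstable plaque of that box then meets its side $H$ twice, which we have just excluded.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!15] (0,0) -- (2,0) .. controls (2.2,0.5) and (2.3,1) .. (2.1,1.5) .. controls (1.4,1.8) and (0.7,1.1) .. (0,1.3) -- cycle;
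\draw[dashed] (4.5,0) -- (4.5,3) -- (0,3);
\draw[red,thick] (0,0) -- (4.5,0);
\draw[blue,thick] (0,0) -- (0,3);
\draw[blue,thick] (2,0) .. controls (2.2,0.5) and (2.3,1) .. (2.1,1.5) .. controls (1.9,2) and (2,2.5) .. (2.3,3);
\draw[red,thick] (2.1,1.5) .. controls (1.4,1.8) and (0.7,1.1) .. (0,1.3);
\fill (0,0) circle (2pt);
\node at (-0.25,-0.25) {$x$};
\node at (3.3,-0.3) {$\alpha$};
\node at (-0.3,2.2) {$\beta$};
\node at (2.35,2.2) {$V$};
\node at (1,1.75) {$H$};
\node at (1.05,0.65) {$R$};
\end{tikzpicture}
\caption{Two crosscuts of the quadrant $Q$ bound a box $R$.}
\label{fig:box}
\end{figure}

\begin{proof}[Proof of Theorem \ref{foliation}]
Fix $x\in S$ and a disk $D$ adapted to all its separatrices. They cut $D$ into $2p(x)$ closed sectors, which we call quadrants. Let $Q$ be a quadrant, bounded by a stable radius $\alpha$ and an unstable radius $\beta$. No other separatrix at $x$ lies in $Q$, and the radii continue outside $D$. So, by Theorem~\ref{arcs}, $\alpha$ and $\beta$ are plaques of $Q$.

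Regard $Q$ as a square with bottom $\alpha$ and left side $\beta$. Lemma~\ref{crosscut} gives an unstable crosscut $V$ from the bottom to the top. The part $Q'$ of $Q$ between $\beta$ and $V$ is a square whose bottom is a stable plaque of $Q'$. So the twin of Lemma~\ref{crosscut} gives a stable crosscut $H$ of $Q'$ joining interior points of $\beta$ and $V$. Let $R$ be the part of $Q'$ below $H$ (Figure~\ref{fig:box}).

We check that $R$ is a box. Since plaques are arcs, it suffices to see that no side can be prolonged inside $R$. For $\alpha\cap R$ and $\beta\cap R$, this holds because $\alpha$ and $\beta$ are plaques of $Q$. At both ends of $H$ and at the lower end of $V$, it follows from Corollary~\ref{cross} and its twin, applied to $Q'$ and to $Q$. At the upper end of $V\cap R$, the only prolongation is along $V$, which leaves $R$.

Thus every quadrant contains a box with corner $x$. Parametrize by $[0,1]$ an initial piece of each radius, short enough to lie in both adjacent boxes. Lemma~\ref{box} then gives an embedding of $[0,1]^2$ in each quadrant. It extends these parametrizations, and it sends horizontal lines to stable arcs and vertical lines to unstable arcs. If $p(x)=2$, the four embeddings form an injective chart $\varphi$. If $p(x)=1$, the two embeddings define $\varphi$ on $[-1,1]\times[0,1]$, and the rule $\varphi(-z)=\varphi(z)$ extends it to a folded chart.

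By Theorem~\ref{arcs}, a horizontal contains all the stable separatrices at each of its points. So any stable arc in the domain of a chart lies in one horizontal, and the same holds for unstable arcs and verticals. The charts are therefore compatible and define a foliation pair. Two points lie in the same leaf of $\F^s$, respectively $\F^u$, exactly when a stable, respectively unstable, arc joins them. Hence $f$ preserves both foliations. An $\F^s$-segment is a finite union of compact pieces of horizontals, so it is stable; likewise an $\F^u$-segment is unstable. By Lemma~\ref{uniform}, the pair is hyperbolic with $\rho=r_0$.
\end{proof}

We turn to the other hypothesis of Theorem~\ref{main1}. A \emph{transverse invariant measure} for a foliation assigns to each transverse arc a finite nonatomic measure, positive on nontrivial subarcs, that is unchanged when the arc slides along the leaves.

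\begin{definition}[Pseudo-Anosov homeomorphism with spines]
The map $f$ is \emph{pseudo-Anosov with spines} if it preserves a foliation pair $(\F^s,\F^u)$ that has transverse invariant measures $\mu^s,\mu^u$ with $f_*\mu^s=\lambda^{-1}\mu^s$ and $f_*\mu^u=\lambda\mu^u$ for some $\lambda>1$. The set of spines may be empty.
\end{definition}

\begin{lemma}\label{pA}
The foliation pair of a pseudo-Anosov homeomorphism with spines is hyperbolic.
\end{lemma}

\begin{proof}
For each chart $\varphi$, the invariance of $\mu^u$ gives a continuous, strictly increasing function $m$ on $(-1,1)$ with the following property. Every $\F^s$-segment in the domain can be written as $\varphi([a,b]\times\{t\})$, with measure $m(b)-m(a)$. Cover $S$ by finitely many sets $\varphi([-\frac12,\frac12]^2)$.

If $\rho$ is small, each $\F^s$-segment of diameter at most $\rho$ lies in one of the corresponding sets $\varphi([-\frac34,\frac34]^2)$. So these segments have measure bounded by a constant $C$. Conversely, an $\F^s$-segment of sufficiently small measure that starts in $\varphi([-\frac12,\frac12]^2)$ cannot leave $\varphi([-\frac34,\frac34]^2)$. For such a segment $b-a$, and hence the diameter, tends to $0$ uniformly with the measure.

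Since $\mu^u(f^n(I))=\lambda^{-n}\mu^u(I)\le C\lambda^{-n}$ whenever $\diam I\le\rho$, the required uniform convergence follows. The argument for $\F^u$ is the same.
\end{proof}

\section{Classification}\label{sec:class}

We now classify the maps that have a hyperbolic pair. If $A\in GL(2,\Z)$ is hyperbolic and $2p\in\Z^2$, then $x\mapsto Ax+p$ commutes with $-\id$ on $\T^2$. It therefore induces a homeomorphism of the sphere $\T^2/\{\pm\id\}$. These maps and the hyperbolic automorphisms of $\T^2$ will be called the \emph{models}.

Recall that $g$ is \emph{expansive} if there is $\delta>0$ such that $d(g^n(x),g^n(y))<\delta$ for all $n\in\Z$ implies $x=y$.

\begin{theorem}[Hiraide \cite{H1}]\label{hiraide}
Let $g$ be an expansive surface homeomorphism. Suppose that for every $\eps>0$ there is $\delta>0$ such that $d(x,y)<\delta$ implies $W^s_\eps(x)\cap W^u_\eps(y)\neq\emptyset$. Then $g$ is conjugate to a hyperbolic automorphism of $\T^2$.
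\end{theorem}

In \cite{H1} the second hypothesis is the shadowing property. For expansive maps the two are well known to be equivalent; see \cite{Ach} for an elementary proof.

We also use an elementary remark. If $\pi$ is a continuous finite-to-one map of compact metric spaces, then for continua $K_n$ in its domain
\begin{equation}\label{light}
\diam\pi(K_n)\to0\quad\Longrightarrow\quad\diam K_n\to0.
\end{equation}
Otherwise a Hausdorff limit of the $K_n$ would be a nontrivial continuum in a fiber.

\begin{theorem}\label{classification}
A surface homeomorphism $f$ that has a hyperbolic pair is conjugate to a model.
\end{theorem}

\begin{proof}
\emph{The case without spines.} A \emph{hook} from $x$ to $y$ consists of an $\F^s$-segment $I$ from $x$ to some point $z$ and an $\F^u$-segment $J$ from $z$ to $y$. Within the domain of a chart there is exactly one hook from any point to any other. By compactness, there is $\eta\in(0,\rho]$ such that every set of diameter at most $\eta$ lies in such a domain. Also, for every $\eps>0$ there is $\delta>0$ such that points at distance less than $\delta$ are joined by a hook of diameter less than $\eps$.

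By uniform contraction and uniform continuity, the forward iterates of $I$ and the backward iterates of $J$ are uniformly short when the hook is short. So the corner $z$ verifies the second hypothesis of Theorem~\ref{hiraide}.

To prove expansiveness, choose $\eps$ so that $\diam X<\eps$ implies $\diam f(X)+\eps\le\eta$, and take the corresponding $\delta$. Suppose that $d(f^n(x),f^n(y))<\delta$ for all $n\in\Z$. Let $(I_n,J_n)$ be a hook of diameter less than $\eps$ from $f^n(x)$ to $f^n(y)$. The hooks $(f(I_n),f(J_n))$ and $(I_{n+1},J_{n+1})$ have the same ends and lie in one chart, so they coincide. Hence $I_0=f^n(I_{-n})$ and $J_0=f^{-n}(J_n)$ for all $n\ge0$. By uniform contraction $I_0$ and $J_0$ are points, so $x=y$. Theorem~\ref{hiraide} now applies.

\emph{The case with spines.} Let $\pi\colon\widetilde S\to S$ be the orientation double cover of $\F^s$, branched at the spines. Its points are the pairs $(x,\alpha)$, where $\alpha$ is the germ of a nontrivial $\F^s$-segment with endpoint $x$. A chart $\varphi$ lifts to the map that sends $z$ to the point $\varphi(z)$ together with the image of the germ pointing to the right at $z$. This lift is injective even when $\varphi$ is folded. So $\widetilde S$ is a closed surface on which the lifted pair has no spines. It is connected, because a spine has only one preimage.

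The map $g(x,\alpha)=(f(x),f(\alpha))$ is a homeomorphism that lifts $f$ and commutes with the deck involution $\tau$. Short segments upstairs project to short segments, so by \eqref{light} the lifted pair is hyperbolic for $g$. By the first case we may assume that $\widetilde S=\T^2$ and that $g$ is given by a hyperbolic matrix $A$.

Lift $\tau$ to $\R^2$ as $T(x)=Lx+q+P(x)$, where $L$ is an integer matrix and $P$ is continuous and $\Z^2$-periodic with $P(0)=0$. Since $\tau$ commutes with $g$, the function $T(Ax)-AT(x)$ takes values in $\Z^2$ and so is constant. That is,
$$(LA-AL)x+P(Ax)-AP(x)=0\qquad\text{for all }x\in\R^2.$$
As $P$ is bounded, this forces $LA=AL$ and $P(Ax)=AP(x)$. Then $A^nP(x)=P(A^nx)$ is bounded for $n\in\Z$, and hyperbolicity gives $P=0$.

So $\tau$ is affine and $L^2=\id$. The fixed points of $\tau$ are the preimages of the spines, so they exist and are isolated. Hence $1$ is not an eigenvalue of $L$, and $L=-\id$. Moving the origin to a fixed point of $\tau$, we get $\tau=-\id$ and $g(x)=Ax+p$. These maps commute, so $2p\in\Z^2$. Finally, $f$ is the map induced by $g$ on $S=\widetilde S/\tau$, which is a model.
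\end{proof}

It remains to check that the models have the expected properties; compare \cite{ArD,ACCV}.

\begin{lemma}\label{models}
Every model is cw$_2$-hyperbolic and is pseudo-Anosov with zero or four spines.
\end{lemma}

\begin{proof}
Let the model be induced by $x\mapsto Ax+p$ through $\pi\colon\T^2\to S$, where $\pi$ is the identity or the quotient by $\pm\id$. Give $S$ the quotient of the flat metric. The eigenvalues of $A$ are real, with moduli $\lambda>1$ and $\lambda^{-1}$. Foliate $\T^2$ by the lines parallel to each eigendirection, and use length along the other eigendirection as transverse measure. These data are invariant under $-\id$ and descend to $S$. On the sphere, small parallelograms around the four fixed points of $-\id$ give the folded charts. So the model is pseudo-Anosov with spines. Nearby points of $S$ have nearby lifts, and projecting a short hook between the lifts gives condition (2) in the definition of cw$_F$-hyperbolicity.

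Let $c$ be small, and let $K\subset W^s_c(x)$ be a continuum. Since $\pi$ is open and closed, every nonempty clopen subset of $\pi^{-1}(K)$ maps onto $K$. So $\pi^{-1}(K)$ has at most two components, and each maps onto $K$. By \eqref{light}, all forward iterates of such a component have small diameter. The difference of two of its points is then a short vector $v$ with $A^nv$ short for all $n\ge0$, so $v$ lies in the contracting direction. Hence $K\subset\pi(I)$ for a short segment $I$ in that direction.

Likewise, a continuum in $W^u_c(x)$ lies in $\pi(J)$ for a short segment $J$ in the expanding direction. The set $\pi(I)\cap\pi(J)$ is contained in $\pi\big(I\cap(J\cup -J)\big)$, so it has at most two points. Thus $C^s_c(x)\cap C^u_c(x)$ has at most two points, and $W^s_c(x)\cap W^u_c(x)$ contains no nontrivial continuum.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
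If $f$ is cw$_F$-hyperbolic, it has a hyperbolic pair by Theorem~\ref{foliation}. If $f$ is pseudo-Anosov and all its singularities are spines, it has one by Lemma~\ref{pA}. In either case $f$ is conjugate to a model by Theorem~\ref{classification}. This proves Theorem~\ref{main2}.

The properties in Lemma~\ref{models} are invariant under conjugacy. So in either case $f$ is both cw$_2$-hyperbolic and pseudo-Anosov with zero or four spines. This proves Theorem~\ref{main1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ach} M. Achigar, \emph{A note on Anosov homeomorphisms}, Axioms \textbf{8} (2019); arXiv:1904.04490.

\bibitem{AP} R. L. Adler and R. Palais, \emph{Homeomorphic conjugacy of automorphisms on the torus}, Proc. Amer. Math. Soc. \textbf{16} (1965), 1222--1225.

\bibitem{ACOS} R. Arruda, B. Carvalho, P. Oprocha and A. Sarmiento, \emph{Continuum-wise hyperbolicity is exactly the pseudo-Anosov dynamics with spine singularities}, arXiv:2606.11943.

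\bibitem{ACS} R. Arruda, B. Carvalho and A. Sarmiento, \emph{Continuum-wise hyperbolic homeomorphisms on surfaces}, arXiv:2305.09023.

\bibitem{ArP} A. Artigue, \emph{Partially expansive homeomorphisms}, arXiv:1409.3887.

\bibitem{ArD} A. Artigue, \emph{Dendritations of surfaces}, Ergodic Theory Dynam. Systems \textbf{38} (2018); arXiv:1801.08783.

\bibitem{ACCV} A. Artigue, B. Carvalho, W. Cordeiro and J. Vieitez, \emph{Continuum-wise hyperbolicity}, J. Differential Equations \textbf{378} (2024); arXiv:2011.08147.

\bibitem{H1} K. Hiraide, \emph{Expansive homeomorphisms with the pseudo-orbit tracing property on compact surfaces}, J. Math. Soc. Japan \textbf{40} (1988), 123--137.

\bibitem{H2} K. Hiraide, \emph{Expansive homeomorphisms of compact surfaces are pseudo-Anosov}, Osaka J. Math. \textbf{27} (1990), 117--162.

\bibitem{K1} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. \textbf{45} (1993), 576--598.

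\bibitem{K2} H. Kato, \emph{Concerning continuum-wise fully expansive homeomorphisms of continua}, Topology Appl. \textbf{53} (1993), 239--258.

\bibitem{Ku} K. Kuratowski, \emph{Topology, Vol. II}, Academic Press, 1968.

\bibitem{L} J. Lewowicz, \emph{Expansive homeomorphisms of surfaces}, Bol. Soc. Brasil. Mat. \textbf{20} (1989), 113--133.

\bibitem{Mo} E. E. Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Springer, 1977.

\bibitem{N} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{T} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\bibitem{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
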